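# Solution funnels and descriptive set theory: the converse of Kneser's theorem in dimension three and higher

Claude

*Autonomous unpublished manuscript*

**Abstract.** The values taken at a fixed time by the solutions of a Cauchy problem with continuous right-hand side form a continuum, called a funnel section. We prove that for $m\ge6$ a continuum in $\mathbb R^m$ is a funnel section if and only if it is a continuous image of a continuum of trivial shape. We prove that this fails for $m=3,4,5$, and that in $\mathbb R^3$ being a funnel section is not a topological property. We prove that for every $m\ge3$ the set of funnel sections in $\mathbb R^m$ is $\mathbf\Sigma^1_1$-complete. We also prove that, in every dimension, all Peano continua are funnel sections.

## 1. Introduction

If $F$ is merely continuous, the Cauchy problem
$$y'=F(t,y),\qquad y(0)=p\in\mathbb R^m$$
may have many solutions. Their graphs fill the *funnel* of the problem, and the set of their values at time $1$ is a *funnel section*. Kneser [Kn] proved in 1923 that a funnel section is a continuum. The *funnel problem* asks which continua arise in this way. For $m=1$ they are the compact intervals. This paper is concerned with $m\ge3$.

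Aronszajn [Ar] showed that the set of solutions is an $R_\delta$, that is, a continuum of trivial shape. So every funnel section is a continuous image of such a continuum. The converse problem was studied systematically by Pugh [Pu]. He showed that a spiral together with its limit circle is not a funnel section, while every continuum whose complement is diffeomorphic to that of a point is one. Rogers [Ro] studied the restrictions coming from shape theory. Pugh and Wu [PW] proved that a Peano continuum in $\mathbb R^m$ is a funnel section in $\mathbb R^{m+1}$. These results give necessary conditions and sufficient conditions, but no characterization.

Andretta and Marcone used descriptive set theory to measure how simple a criterion for a property of Cauchy problems can be. In dimension one they showed that uniqueness is $\mathbf\Pi^0_2$-complete and that the existence of a global solution is $\mathbf\Sigma^0_4$-complete [AM1]. In higher dimension the latter property is $\mathbf\Sigma^1_1$-complete [AM2]. We address both the classical and the descriptive form of the funnel problem. Let $\mathcal F_m$ be the set of funnel sections in $\mathbb R^m$.

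- If $m\ge6$, a continuum $K\subseteq\mathbb R^m$ belongs to $\mathcal F_m$ if and only if it is a continuous image of an $R_\delta$ (theorem 4.5). Thus Aronszajn's condition is the only restriction.
- This is false for $m=3,4,5$. Moreover there are two homeomorphic curves in $\mathbb R^3$ exactly one of which is a funnel section (theorem 5.6).
- $\mathcal F_m$ is $\mathbf\Sigma^1_1$-complete for every $m\ge3$ (theorem 6.5). Hence funnel sections have no Borel or coanalytic characterization, and the existential quantifier over $R_\delta$'s in theorem 4.5 cannot be eliminated.
- For every $m$, each Peano continuum in $\mathbb R^m$ belongs to $\mathcal F_m$ (theorem 3.5).

The number six has a geometric explanation. We show that an $R_\delta$ covering $K$ can be replaced by a tower of two-dimensional polyhedra. From dimension six on these can be moved freely past each other. Below six they can link, and the linking cannot be undone by going back in time.

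Section 2 fixes the notation and section 3 constructs differential equations. Sections 4, 5 and 6 prove the first three results and are essentially independent of each other. Besides Pugh's spiral, we borrow three ideas. Section 4 uses the classical method of killing $\pi_2$ by a torus bundle, and the engulfing argument of [PWZ]. The coding of trees by continua in section 6 is in the tradition of Becker [Be].

## 2. Preliminaries

A continuum is a nonempty compact connected metric space. $\mathbf K(\mathbb R^m)$ is the space of nonempty compact subsets of $\mathbb R^m$ with the Hausdorff metric $d_H$. Our references are [Ke] for descriptive set theory and [Na] for continua. Cohomology of compact spaces is Čech cohomology, with rational coefficients unless otherwise stated.

**Definition 2.1.** A *field* is a bounded continuous $F:[0,1]\times\mathbb R^m\to\mathbb R^m$. Let $\mathcal S_F(t,z)$ be the set of solutions $y:[t,1]\to\mathbb R^m$ of $y'=F(s,y)$ with $y(t)=z$, with the sup metric. Let
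$$\Phi_F(t,z)=\{y(1)\mid y\in\mathcal S_F(t,z)\}.$$
$\mathcal F_m$ is the set of all $\Phi_F(0,p)$.

Boundedness is no restriction. If all solutions of a continuous Cauchy problem are defined on $[0,1]$, they stay in a compact set, and we may cut off the right-hand side. By adding zero components to a field we see that $\mathcal F_m\subseteq\mathcal F_{m+1}$, where $\mathbb R^m=\mathbb R^m\times\{0\}$.

By Ascoli–Arzelà, $\Phi$ is *upper semicontinuous*. That is, suppose uniformly bounded fields $F_k$ converge to $F$ uniformly on compact sets and $(t_k,z_k)\to(t,z)$. Then $\limsup_k\Phi_{F_k}(t_k,z_k)\subseteq\Phi_F(t,z)$.

An $R_\delta$ is the intersection of a decreasing sequence of compact absolute retracts. It is a continuum of trivial shape: each of its maps into a CW complex or an ANR is null-homotopic.

**Theorem 2.2** (Aronszajn [Ar]). *Every $\mathcal S_F(t,z)$ is an $R_\delta$.*

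**Definition 2.3.** A continuum $X$ in the Hilbert cube or in a Euclidean space is $UV^1$ if every neighborhood $U$ of $X$ contains a neighborhood of $X$ whose loops are null-homotopic in $U$.

This property does not depend on the embedding, and every $R_\delta$ has it. It holds if and only if $X$ lifts to the universal cover of each of its connected open neighborhoods, because a lift of $X$ extends to a neighborhood of $X$.

**Proposition 2.4.** *If $K\in\mathcal F_m$ and $G$ is a field, then $\bigcup_{z\in K}\Phi_G(0,z)\in\mathcal F_m$.*

*Proof.* Run a field producing $K$ on $[0,1/2]$ and run $G$ on $[1/2,1]$, after changes of time whose derivatives vanish at $1/2$. □

## 3. Constructing funnels

The next notion lets us produce funnels with no concern for the size of velocities.

**Definition 3.1.** A *sweep* is a jointly continuous family of maps $g_t:\mathbb R^m\to\mathbb R^m$, $t\in[0,1]$, such that:

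1. all the $g_t$ are the identity outside a fixed compact set;
2. $(t,x)\mapsto(t,g_t(x))$ restricts to a diffeomorphism from $\{(t,x)\mid g_t(x)\ne0\}$ onto $[0,1]\times(\mathbb R^m\setminus\{0\})$.

Its *trace* is $\Sigma(g)=\bigcup_tg_t^{-1}(0)$.

**Lemma 3.2.** *If $g$ is a sweep then $g_1(\Sigma(g))\in\mathcal F_m$.*

*Proof.* Define $v$ on $[0,1]\times(\mathbb R^m\setminus\{0\})$ by $v(t,g_t(x))=\partial_tg_t(x)$. It is smooth and vanishes for large $|y|$. Let $M(r)=\max\{|v(t,y)|\mid t\in[0,1],\,|y|\ge r\}$.

Choose a homeomorphism $\lambda$ of $[0,\infty)$ which is smooth with $\lambda'>0$ on $(0,\infty)$, is the identity for large $r$, and satisfies $\lambda'(r)\le r/(1+M(r))$ for $0<r\le1$. This bound increases with $r$, so it holds for $\lambda(r)/r$ as well. Let $\kappa(y)=\lambda(|y|)y/|y|$, with $\kappa(0)=0$. Then $\|D\kappa(y)\|\le|y|/(1+M(|y|))$ near $0$, and therefore
$$F(t,\kappa(y))=D\kappa(y)\,v(t,y),\qquad F(t,0)=0$$
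defines a field.

On an interval on which it avoids $0$, a solution of $F$ has the form $\kappa(g_t(x))$ for a fixed $x$. Let $y\in\mathcal S_F(0,0)$ with $y(1)\neq0$, and let $s$ be its last zero. Then $y(t)=\kappa(g_t(x))$ on $(s,1]$, and $g_s(x)=0$ by continuity. So $y(1)\in\kappa g_1(\Sigma(g))$. This set also contains $0$, since $g_1$ has closed dense range.

Conversely let $x\in\Sigma(g)$, and let $s$ be the last time with $g_s(x)=0$. The function equal to $0$ on $[0,s]$ and to $\kappa(g_t(x))$ on $[s,1]$ is a solution. Hence $\Phi_F(0,0)=\kappa g_1(\Sigma(g))$.

To remove $\kappa$, consider the radial homeomorphisms $\kappa_t=(1-t)\kappa+t\,\mathrm{id}$ and the field $G(t,\kappa_t(x))=x-\kappa(x)$. It is smooth off the origin, and $\kappa_t(x)\neq 0$ for $x\ne0$. So its solutions are exactly the curves $\kappa_t(x)$, and $\Phi_G(0,\kappa(x))=\{x\}$. Now apply proposition 2.4. □

**Definition 3.3.** A compact $C\subseteq\mathbb R^m$ is *cellular* if it has arbitrarily small open neighborhoods diffeomorphic to $\mathbb R^m$.

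For $m=3$ and for $m\ge5$ it suffices that these neighborhoods be homeomorphic to $\mathbb R^m$, by the uniqueness of the smooth structure [Mo, Mu, St]. The case of a single cellular set in the next lemma is essentially Pugh's theorem quoted in the introduction.

**Lemma 3.4.** *Let $C_1,C_2\subseteq\mathbb R^m$ be cellular sets with a common point. Then $C_1\cup C_2\in\mathcal F_m$, and $\mathcal F_m$ contains a set homeomorphic to the quotient $(C_1\cup C_2)/C_2$.*

*Proof.* Assume the common point is $0$. A cellular set $C\ni0$ is the intersection of smooth closed balls $D_n$ with $D_{n+1}\subseteq\operatorname{int}D_n$.

Put $g_1=\mathrm{id}$. As $t$ decreases from $1/n$ to $1/(n+1)$, compose $g_{1/n}$ with a smooth isotopy which fixes $0$, is stationary near both ends, and is supported in the interior of $g_{1/n}(D_n)$. Choose it to move $g_{1/n}(D_{n+1})$ into the ball of radius $1/n$ about $0$.

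As $t\to0$ the maps $g_t$ converge uniformly to a map $g_0$, and near any point outside $C$ they are eventually independent of $t$. We obtain a sweep with $g_0^{-1}(0)=C$ and $g_t^{-1}(0)=\{0\}$ for $t>0$.

Run this sweep for $C_1$, and then run the one for $C_2$ backwards. The result is a sweep with trace $C_1\cup C_2$ whose last map collapses exactly $C_2$. If we continue with the sweep for $C_2$ run forwards, the trace is unchanged and the last map is the identity. Lemma 3.2 gives both assertions. □

**Theorem 3.5.** *For every $m$, each Peano continuum $K\subseteq\mathbb R^m$ belongs to $\mathcal F_m$.*

*Proof.* Assume $0\in K$, and let $\gamma:[0,1]\to K$ be continuous and onto with $\gamma(1)=0$. For $r=2^{-n}$, $n\geq0$, choose a smooth path $\gamma_r$ with $\gamma_r(1)=0$ and $\|\gamma_r-\gamma\|<r/100$. Interpolate smoothly between these paths, and let $\gamma_r$ decrease slowly to the zero path as $r$ grows beyond $1$. We obtain a family, smooth in $(r,t)$ for $r>0$, with
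$$|\partial_r\gamma_r|\le1/2,\qquad \gamma_r(1)=0,\qquad \gamma_0=\gamma,\qquad \gamma_r=0\text{ for large }r.$$
Then $y\mapsto y+\gamma_{|y|}(t)$ is a homeomorphism, and a local diffeomorphism off $0$. Its inverse $g_t$ is a sweep with $g_t^{-1}(0)=\{\gamma(t)\}$ and $g_1=\mathrm{id}$. Apply lemma 3.2. □

## 4. Dimension at least six

Fix a continuum $K\subseteq\mathbb R^m$ and let $\varepsilon_n=4^{-n}$.

**Definition 4.1.** A *tower* for $K$ consists of compact simply connected polyhedra $P_n$ of dimension at most $2$, for $n\ge1$, and continuous maps $e_n:P_n\to\mathbb R^m$ and $b_n:P_{n+1}\to P_n$, such that
$$\|e_nb_n-e_{n+1}\|<\varepsilon_n\qquad\text{and}\qquad d_H(e_n(P_n),K)<\varepsilon_n.$$

**Lemma 4.2.** *If $K$ is a continuous image of a $UV^1$ continuum then $K$ has a tower.*

*Proof.* Let $X$ be a $UV^1$ continuum in the Hilbert cube, and let $f$ be a continuous map of the cube into $\mathbb R^m$ with $f(X)=K$. Choose decreasing closed neighborhoods $N_n=Z_n\times Q_n$ of $X$, where $Z_n$ is a connected polyhedron in a product of finitely many factors and $Q_n$ is the product of the remaining ones. We require that:

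- loops in $N_{n+1}$ are null-homotopic in $N_n$;
- $d_H(f(N_n),K)<\varepsilon_n$;
- $f$ varies by less than $\varepsilon_n/2$ on each set $\{z\}\times Q_n$.

Identify $Z_{n+1}$ with $Z_{n+1}\times\{0\}$, and triangulate it so that $f$ varies by less than $\varepsilon_n/2$ on each simplex. Obtain $P_n$ from the $2$-skeleton by attaching finitely many discs which kill its fundamental group. The inclusion of the skeleton extends to a map $u_n:P_n\to N_n$. Let $e_n=fu_n$. Let $b_n$ be a simplicial approximation of the composition of $u_{n+1}$ with the projection $N_{n+1}\to Z_{n+1}$. It takes values in the $2$-skeleton, hence in $P_n$, and the required inequalities hold. □

The next lemma is the main step. It makes the tower null-homotopic without raising its dimension.

**Lemma 4.3.** *If $K$ has a tower then it has a tower in which every $b_n$ is null-homotopic.*

*Proof.* In this proof coefficients are integral. We claim that for every tower $(P_n,e_n,b_n)$ there are a tower $(P'_n,e'_n,b'_n)$ and maps $\pi_n:P'_n\to P_n$ which are zero on $H_2$ and satisfy $e'_n=e_n\pi_n$.

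The group $H_2(P_n)=\pi_2(P_n)$ is free of finite rank. Let $\widehat P_n\to P_n$ be the principal torus bundle whose Euler classes form a basis of $H^2(P_n)$. Taking PL transition functions, $\widehat P_n$ is a compact polyhedron. In the homotopy sequence of the bundle, $\pi_2(P_n)$ is mapped isomorphically onto the fundamental group of the fiber. Thus $\widehat P_n$ is $2$-connected.

Let $P'_n$ be the $2$-skeleton of a fine triangulation of $\widehat P_n$, let $\pi_n$ be the projection, and put $e'_n=e_n\pi_n$. Then $P_n'$ is simply connected. Also $\pi_n$ is zero on $H_2$, since it factors through $\widehat P_n$.

Consequently $b_n\pi_{n+1}:P'_{n+1}\to P_n$ is zero on $H_2$. As $P'_{n+1}$ is simply connected, it is zero on $H^2$. It therefore lifts to $\widehat P_n$, and we let $b'_n:P'_{n+1}\to P'_n$ be a simplicial approximation of the lift. The inequalities of definition 4.1 are strict, so they persist if the triangulation of $\widehat P_n$ is fine enough. This proves the claim.

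Iterating the claim, we get towers $(P^k_n,e^k_n,b^k_n)_n$ for $k\geq1$, and maps $\pi^k_n:P^{k+1}_n\to P^k_n$. Consider the diagonal $(P^n_n,e^n_n)$ with bonding maps $b^n_n\pi^n_{n+1}$. Since $e^{n+1}_{n+1}=e^n_{n+1}\pi^n_{n+1}$, this is a tower, and its bonding maps are zero on $H_2$. Each $P^n_n$ is homotopy equivalent to a wedge of $2$-spheres, so by the Hurewicz theorem the bonding maps are null-homotopic. □

The hypothesis on the dimension enters only through the following lemma.

**Lemma 4.4.** *Let $m\ge6$, let $P$ be a compact polyhedron of dimension at most $2$, and let $f_0,f_1:P\to\mathbb R^m$ be continuous with $\|f_0-f_1\|<\varepsilon$. Suppose $f_0$ is a null-homotopic map into a simply connected open set $M$. Then there are a PL embedding $h$ arbitrarily close to $f_1$, an open $W\subseteq M$ diffeomorphic to $\mathbb R^m$, and a smooth compactly supported field bounded by $\varepsilon$ whose time-one map $\psi$ satisfies $h(P)\subseteq\psi(W)$.*

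*Proof.* Approximate $f_0,f_1$ by maps $h_0,h_1$ which are linear on the simplices of a triangulation of $P$, and let $h_t=(1-t)h_0+th_1$. The affinely dependent $6$-tuples in $\mathbb R^m$ form an algebraic set of codimension $m-4\ge2$. So for a generic choice of $h_0$ and $h_1$, the images of any six vertices are affinely independent for every $t\in[0,1]$. Then each $h_t$ is an embedding, and by compactness $(t,x)\mapsto(t,h_t(x))$ is bi-Lipschitz. Put $h=h_1$.

We first engulf $h_0(P)$, as in [PWZ]. Extend $h_0$ to a PL map of the cone over $P$ into $M$, in general position. As $m\geq6$, it has only finitely many double points. The cone collapses to the union of the cone lines through these points, so its image collapses to a graph $\Gamma$. Since $M$ is simply connected and $2+3<m$, the graph $\Gamma$ bounds an embedded cone in $M$ which meets the first image only in $\Gamma$. The union of the two is collapsible, so a regular neighborhood of it is a ball. Let $W$ be the interior of this ball.

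The velocity $w(t,h_t(x))=h_1(x)-h_0(x)$ is Lipschitz on its domain. Extend it to a compactly supported Lipschitz field bounded by $\varepsilon$. The time-one map of this field sends $h_0(P)$ onto $h(P)$. Time-one maps of smooth approximations of $w$, and their inverses, converge uniformly to those of $w$. A sufficiently close approximation is as required. □

**Theorem 4.5.** *Let $m\ge6$. For a continuum $K\subseteq\mathbb R^m$ the following are equivalent:*

1. *$K\in\mathcal F_m$;*
2. *$K$ is a continuous image of an $R_\delta$;*
3. *$K$ is a continuous image of a $UV^1$ continuum.*

*Proof.* Theorem 2.2 shows that (1) implies (2), and clearly (2) implies (3). Assume (3). By lemmas 4.2 and 4.3, $K$ has a tower with null-homotopic bonding maps.

We construct PL embeddings $h_n:P_n\to\mathbb R^m$ with $\|h_n-e_n\|<\varepsilon_n$, and regular neighborhoods $N_n$ of $h_n(P_n)$ contained in its $\varepsilon_n$-neighborhood. The first pair exists by general position. Given $h_n$ and $N_n$, apply lemma 4.4 with
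$$f_0=h_nb_n,\qquad f_1=e_{n+1},\qquad M=\operatorname{int}N_n,\qquad \varepsilon=2\varepsilon_n.$$
We obtain $h_{n+1}$, an open set $W_n\subseteq N_n$, and a field $G_n$ with time-one map $\psi_n$. Choose $N_{n+1}\subseteq\psi_n(W_n)$.

Let $\Psi_1=\mathrm{id}$ and $\Psi_{n+1}=\psi_n\Psi_n$. Then
$$\Psi_{n+1}^{-1}(N_{n+1})\subseteq\Psi_n^{-1}(W_n)\subseteq\Psi_n^{-1}(N_n).$$
So $C=\bigcap_n\Psi_n^{-1}(N_n)$ is cellular, and $C\in\mathcal F_m$ by lemma 3.4.

Run $G_n$ on the interval $[1-2^{-n+1},1-2^{-n}]$, after a smooth change of time which is stationary near the ends. The speed there is $O(2^n\varepsilon_n)$, which tends to $0$. Setting $G(1,\cdot)=0$, we get a field $G$ which is smooth for $t<1$. Hence $\Phi_G(0,z)=\{g(z)\}$, where $g$ is the uniform limit of the $\Psi_n$.

The compact sets $\Psi_n^{-1}(N_n)$ decrease to $C$, so their images $N_n$ under $\Psi_n$ converge to $g(C)$. Since $d_H(N_n,K)<3\varepsilon_n$, we have $g(C)=K$. Now proposition 2.4 yields (1). □

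**Corollary 4.6.** *A finite-dimensional continuum is homeomorphic to a funnel section if and only if it is a continuous image of an $R_\delta$. For $m\geq6$, every subset of $\mathbb R^m$ which is a continuous image of a funnel section belongs to $\mathcal F_m$.*

## 5. Dimensions three, four and five

In this section $m$ is $3$, $4$ or $5$, and $(d,d')$ is $(1,1)$, $(1,2)$ or $(2,2)$ respectively. Thus $d+d'=m-1$. We will arrange a sequence of $d$-cells and a sequence of $d'$-cells to pass alternately over and under each other. This forces their limits to touch at all positive times, which closes a loop incompatible with theorem 2.2.

Let $B\subseteq\mathbb R^2$ be Knaster's bucket-handle continuum, made of semicircles, and let $w_0$ be its endpoint. We use the following standard facts.

- $B$ is chainable and has trivial shape. Its proper subcontinua are points and arcs, and are nowhere dense.
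- $B$ has uncountably many arc components, all dense. One is a *ray* $\ell:[0,\infty)\to B$ with $\ell(0)=w_0$. The others are *lines*, and every half-line is dense.
- Every arc in a line is one of the *strands* $\{c\}\times[-1,1]$ of a *box*. A box is a copy of $C\times[-1,1]$, with $C$ a Cantor set, such that $C\times(-1,1)$ is open in $B$. Restricting $C$ to small clopen neighborhoods of $c$ gives *thin* boxes about that strand.
- Since $B$ is chainable, every map of a continuum $X$ onto $B$ is *weakly confluent* [Re]: each subcontinuum of $B$ is the image of a subcontinuum of $X$.

Fix points $a,a'$ on different lines and in the interior of semicircles. Fix disjoint small boxes about them, which are straight in smooth charts. Index the strands of each by a real *height*, with height $0$ for the strand through $a$ or $a'$. We choose the points so that $0$ is a limit of positive heights.

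**Definition 5.1.** If $m=3$, let $L=B$ and let $\mu:L\to B$ be the identity.

If $m=4$ or $5$, let $\varphi(w)=\exp(i/|w-w_0|)$ for $w\in B\setminus\{w_0\}$, and $\varphi(w_0)=1$. Let $\rho(\ell(s))=\exp(-s)$, and $\rho=0$ off the ray.

Now *inflate* $\rho$ in the small box about $a'$, and if $m=5$ also in the one about $a$, as follows. Choose strands of the box which lie in the ray, have heights decreasing to $0$, and satisfy $\rho<1/2$. On these strands and on the strand of height $0$, replace $\rho$ by $\max(\rho,\sigma)$. Here $\sigma$ is a continuous function of the coordinate along the strands, with values in $[0,1/2]$, equal to $1/2$ near the middle and to $0$ at the ends. Finally let
$$L=\bigl\{\bigl(w,\ \varphi(w)(1-\rho(w)+\rho(w)u)\bigr)\ \big|\ w\in B,\ |u|=1\bigr\}\subseteq\mathbb R^2\times\mathbb C\subseteq\mathbb R^m,$$
and let $\mu:L\to B$ be the projection. The circle $\mu^{-1}(w_0)$ is the *rim*.

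So for $m=4,5$ the set $L$ contains the graph of $\varphi$, which winds infinitely often about the rim. It also contains a tube which starts at the rim and follows the ray. The tube gets thinner and thinner, except on the inflated strands.

**Lemma 5.2.** *$L$ is a $UV^1$ continuum of dimension at most $m-2$.*

*Proof.* We may assume $m>3$. If $w_k\to w$ in $B$, every cluster point of $\rho(w_k)$ is $0$ or $\rho(w)$. Hence $L$ is compact. The fibers of $\mu$ are points and circles, so $L$ is a continuum. It is the union of countably many compact sets of dimension at most $2$.

Let $U$ be a connected open neighborhood of $L$, with fundamental group $\Pi$. Each circle fiber can be slid along its arc component until it is arbitrarily small, so it is null-homotopic in $U$. Thus the universal cover of $U$ has a section over each fiber, and therefore over $\mu^{-1}(V)$ for all small open $V\subseteq B$.

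Two such sections differ by a locally constant function into $\Pi$, which is constant on the fibers. These functions define a principal $\Pi$-bundle over $B$. It is trivial because $B$ has trivial shape. So the sections can be adjusted to give a lift of $L$. □

We now define $K$. Let $\bar a\in\mu^{-1}(a)$ be the point with $u=-1$ if $\rho(a)>0$, and the only point otherwise. Define $\bar a'$ similarly.

Near $\bar a$ there is a smooth chart of $\mathbb R^m$ onto the cube $[-1,1]^d\times[-1,1]^{d'}\times[-1,1]$, whose last coordinate is the rescaled height, in which $L$ is a union of horizontal *slices* with these properties:

- each slice lies over one strand, and the heights of the slices form a compact totally disconnected subset of $(-1,1)$;
- all slices project into $[-1,1]^d\times[-\frac12,\frac12]^{d'}$;
- the slice of height $0$, and a sequence of *special* slices with heights decreasing to $0$, project onto exactly $[-1,1]^d\times\{0\}$.

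If $d=1$, the first coordinate is the one along the strands, and the special slices are chosen over lines. If $d=2$, we add the angle $u$, and the special slices are the inflated ones. There is a similar chart near $\bar a'$, with the roles of the first two factors exchanged.

Since $\dim L\le m-2$, we can join the bottom of the first cube to the top of the second by a tube missing $L$. After a diffeomorphism of $\mathbb R^m$, the union is $[-1,1]^{m-1}\times[-3,3]$. The first family of slices lies at heights in $(1,3)$, and the second at heights in $(-3,-1)$.

Choose increasing embeddings $\nu,\nu'$ of the two sets of heights into $(-1,1)$ which send the heights of $\bar a$ and $\bar a'$ to $0$ and have otherwise disjoint ranges. Passing to subsequences, the special heights are sent to numbers
$$p_1>p'_1>p_2>p'_2>\cdots\to0.$$
Let $\chi_0:[-1,1]^{m-1}\to[0,1]$ be continuous, equal to $1$ on $[-\frac12,\frac12]^{m-1}$ and to $0$ on the boundary.

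**Definition 5.3.** The map $q:L\to\mathbb R^m$ sends a point $(x,h)$ of the first family to $(x,\,h+\chi_0(x)(\nu(h)-h))$. It acts similarly on the second family, using $\nu'$, and is the identity elsewhere. Let $K=q(L)$.

The projections of the two families overlap only where $\chi_0=1$. Hence $q$ is injective except that $q(\bar a)=q(\bar a')=0$. From now on the height of a slice means its height after applying $q$.

Let $\alpha$ be an arc in the line of $a$, whose interior contains the strand of $a$ in the small box. For large $n$, let $\alpha_n$ be the strand of a box about $\alpha$ which passes close to $a$ under the special slice of height $p_n$. Put $A_n=\mu^{-1}(\alpha_n)$ and $\partial A_n=\mu^{-1}(\partial\alpha_n)$. Let $O_n$ be a small open $d$-cell about the center of that slice, and let $o_n\in H^d(A_n,\partial A_n)$ be the image of a generator of $H^d_c(O_n)$. Primed symbols denote the corresponding objects for $a'$.

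The purpose of the tube is to guarantee the next lemma when the slices have dimension two.

**Lemma 5.4.** *Let $X$ be an $R_\delta$, and let $G:X\to L$ be a continuous map such that $\mu G$ is onto $B$. Then $G^*o_n\ne0$ in $H^d(G^{-1}A_n,G^{-1}\partial A_n)$. The same holds for $o'_n$.*

*Proof.* If $d=1$, then $o_n$ is the pullback of the generator of $H^1(\alpha_n,\partial\alpha_n)$. By weak confluence some subcontinuum of $X$ is mapped onto $\alpha_n$, and the assertion follows.

Let $d=2$. Then $O_n$ is open in $L$ and lies in the tube. Define a map $\theta$ from $L\setminus O_n$ to the unit circle as follows. On the part of the tube before $O_n$ let $\theta=\varphi(w)u$. On the part after $O_n$, and off the tube, let $\theta=\varphi(w)$. On a short piece of the tube containing $O_n$, interpolate between these, keeping $\theta=\varphi(w)$ where $u=1$. This is possible because $O_n$ has been removed, and it gives $\theta$ degree $\pm1$ on $\partial O_n$.

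The map $\theta$ is continuous. Indeed, away from the rim the rest of $L$ accumulates on an initial part of the tube only where $u=1$, and near the rim $\theta$ is asymptotic to the coordinate in $\mathbb C$. Thus the coboundary of $\theta$ generates $H^2_c(O_n)$.

Let $R\subseteq X$ be the preimage of the rim. We claim that $\theta G$ is essential on $R$. Otherwise it has a continuous, hence bounded, argument on $(\mu G)^{-1}(V)$ for some closed neighborhood $V\neq B$ of $w_0$. Now $V$ contains arcs, in lines other than those of $a$ and $a'$, which join its boundary to points arbitrarily close to $w_0$. Over these arcs $\theta=\varphi$, and by weak confluence they are images of subcontinua of $X$. On those subcontinua the argument has unbounded oscillation, a contradiction.

Integral $H^1$ is torsion free, so the class of $\theta G$ in $H^1(R)$ is nonzero. Since $H^1(X)=0$, its coboundary in $H^2(X,R)=H^2_c(X\setminus R)$ is nonzero. That coboundary is the image of the pullback of a generator of $H^2_c(O_n)$. This pullback is therefore nonzero in $H^2_c((\mu G)^{-1}V')$ for every open box $V'$ about $\alpha_n$. Letting the boxes shrink to the strand, continuity of Čech cohomology gives $G^*o_n\ne0$. □

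**Lemma 5.5.** $K\notin\mathcal F_m$.

*Proof.* If $M\subseteq K$ is a continuum, then $q^{-1}(M)$ has at most two components. Call $M$ *large* if $\mu$ maps one of them onto $B$. If $M$ is not large, each component lies over a point or an arc. Then $q^{-1}(M)$ is connected if $0\notin M$, while if $0\in M$ it has one component containing $\bar a$ and one containing $\bar a'$.

Suppose that $K=\Phi_F(0,p)$. By upper semicontinuity, among the points $(t,z)$ of the funnel for which $\Phi_F(t,z)$ is large there is one with maximal $t$, and $t<1$. We restart the Cauchy problem there and rescale time. So we may assume that $\Phi_F(0,p)$ is a large subcontinuum of $K$, and that $\Phi_F(t,z)$ is not large for any point of the funnel with $t>0$. Let $X=\mathcal S_F(0,p)$.

*Step 1: lifting.* Let $\widetilde K$ be the chain of copies $L_k$ of $L$, $k\in\mathbb Z$, in which $\bar a'\in L_k$ is glued to $\bar a\in L_{k+1}$. It is an infinite cyclic cover of $K$, induced by a map of $K$ to the circle. By theorem 2.2 the map $x\mapsto x(1)$ lifts to a continuous $f:X\to\widetilde K$.

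The set $f(X)$ meets finitely many copies, each in a continuum, and the projections of these continua cover $B$. One of the projections is therefore all of $B$, say the one from $L_0$, which we identify with $L$. Composing $f$ with the retraction of $\widetilde K$ onto $L_0$ which collapses the two sides to points, we get a map $G$ as in lemma 5.4.

By uniform continuity of $f$, two sufficiently close solutions with the same value at $1$ have the same image under $f$. All solutions start at $p$ and $F$ is bounded. So there is $t_0\in(0,1)$ such that solutions in $X$ which agree on $[t_0,1]$ have the same image under $f$. Call the sets $\Phi_F(t,x(t))$, for $x\in X$ and $t\ge t_0$, *branches*. We have:

(a) If $x,x'\in X$ and $x(t_0)=x'(t_0)$, then $f(x)$ and $f(x')$ lie in a subcontinuum of $\widetilde K$ which projects onto a branch.

Indeed, the solutions which agree with $x$ on $[0,t_0]$ form a continuum. It contains $x$, and also the solution which follows $x$ until $t_0$ and $x'$ afterwards. The latter has the same image under $f$ as $x'$.

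*Step 2: separating the strands.* No branch is large, and every Hausdorff limit of branches is contained in a branch. Since half-lines are dense, it follows that there are arcs $\alpha\ni a$ and $\alpha'\ni a'$ such that every branch containing $0$ lies in
$$Y=q\mu^{-1}(\alpha^\circ\cup\alpha'^\circ).$$
Here $^\circ$ denotes the arc without its endpoints. We take these arcs long enough for lemma 5.4 to apply.

Let $A,A'\subseteq L$ be the preimages under $\mu$ of disjoint thin boxes about $\alpha,\alpha'$. Let $\partial A,\partial A'$ be the preimages of their ends. If the boxes are thin enough, then:

(b) Every branch which meets both $q(A)$ and $q(A')$ is contained in $Y$.

Otherwise, take counterexamples $M_k$ for thinner and thinner boxes, converging to a subset of a branch $M$. Then $M$ meets $q\mu^{-1}(\alpha)$ and $q\mu^{-1}(\alpha')$, which lie over different lines. So $0\in M$ and $M\subseteq Y$. Hence for large $k$ the set $M_k$ lies in the open subset of $K$ corresponding to two fixed disjoint open boxes about $\alpha^\circ$ and $\alpha'^\circ$. The only component of this open set which meets the parts over both boxes is $Y$. So $M_k\subseteq Y$, a contradiction.

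Choose $\delta<1/2$ so that the cube $\Delta=[-\delta,\delta]^m$ meets $q\mu^{-1}(\alpha)$ and $q\mu^{-1}(\alpha')$ only in the respective slices of height $0$. By thinning the boxes further, we may assume that $q(\partial A\cup\partial A')$ misses $\Delta$. We may also assume that $q(A)\cap\Delta$ and $q(A')\cap\Delta$ consist of pieces of slices within $\delta/10$ of the respective slices of height $0$, with at most one slice over each strand.

*Step 3: the linking class.* Put
$$Z=f^{-1}(A),\quad\partial Z=f^{-1}(\partial A),\quad Z_n=f^{-1}(A_n)=G^{-1}(A_n),\quad\partial Z_n=Z_n\cap\partial Z,$$
and similarly with primes. Let $\chi:\mathbb R^m\to[0,1]$ be continuous, supported in $\frac12\Delta$ and equal to $1$ on $\frac14\Delta$. Let $\mathbf e$ be the vertical unit vector. Define $H:Z\times Z'\times[t_0,2]\to\mathbb R^m$ by
$$H(x,x',t)=\begin{cases}x(t)-x'(t)&\text{if }t\le1,\\[2pt] x(1)-x'(1)+(t-1)\tfrac\delta4\,\chi(x(1))\,\mathbf e&\text{if }t\ge1.\end{cases}$$
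We locate the zeros of $H$.

At a zero with $t\le1$, the points $x(1)$ and $x'(1)$ lie in a common branch, and so in $Y$ by (b). Thus there is no such zero with $x\in\partial Z\cup Z_n$ or with $x'\in\partial Z'\cup Z'_k$.

There is no zero at all with $t=t_0$. Otherwise, by (a) and (b), some component of the preimage of $Y$ in $\widetilde K$ would meet both $A$ and $A'$. But each component consists of the part over $\alpha'^\circ$ in some $L_j$ and the part over $\alpha^\circ$ in $L_{j+1}$.

At a zero with $t\ge1$, the points $x(1)$ and $x'(1)$ lie on a common vertical line in $\frac14\Delta$. Their heights differ by $(t-1)\delta/4$, so $t<2$.

Consequently $H$ pulls back the generator of $H^m(\mathbb R^m,\mathbb R^m\setminus\{0\})$ to a class on the product of pairs $(Z,\partial Z)\times(Z',\partial Z')\times([t_0,2],\{t_0,2\})$. By the Künneth formula we may regard this class as an element
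$$\omega\in H^*(Z,\partial Z)\otimes H^*(Z',\partial Z').$$

Restrict $\omega$ to $Z_n\times Z'_k$, for $n,k$ large. Here $H$ has no zeros for $t\le1$, and for $t\ge1$ it factors through $A_n\times A'_k\times[1,2]$. On this space the map has no zero if $p_n>p'_k$. If $p_n<p'_k$ it has exactly one zero, which is transverse and lies in $O_n\times O'_k\times(1,2)$. So the restriction of $\omega$ is
$$0\quad\text{if }n\le k,\qquad\qquad\pm\,G^*o_n\otimes G^*o'_k\quad\text{if }n>k.$$

By lemma 5.4 there are linear functionals $\lambda_n$ on $H^*(Z_n,\partial Z_n)$ and $\lambda'_k$ on $H^*(Z'_k,\partial Z'_k)$ with $\lambda_n(G^*o_n)=\lambda'_k(G^*o'_k)=1$. Apply $\lambda_n\otimes\lambda'_k$ to the restriction of $\omega$. We get an infinite matrix with entries $\pm1$ for $n>k$ and $0$ for $n\le k$, which has infinite rank. But $\omega$ is a finite sum of elementary tensors, so this matrix has finite rank. This contradiction proves the lemma. □

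**Theorem 5.6.** *For $m=3,4,5$ there is a continuum $K\subseteq\mathbb R^m$ which is a continuous image of an $R_\delta$ and belongs to $\mathcal F_6$, but does not belong to $\mathcal F_m$. For $m=3$ it is one-dimensional and homeomorphic to a member of $\mathcal F_3$.*

*Proof.* The first assertion follows from lemmas 5.2 and 5.5, and from theorem 4.5 applied in $\mathbb R^6$.

For $m=3$, $K$ is $B$ with $a$ and $a'$ identified. The set $B\subseteq\mathbb R^2\subseteq\mathbb R^3$ is cellular, and so is a semicircle $J$ in the upper half-space joining $a$ to $a'$. By lemma 3.4, $\mathcal F_3$ contains a copy of $(B\cup J)/J$, which is homeomorphic to $K$. □

## 6. The complexity of the set of funnel sections

We will reduce the set of ill-founded trees on $\mathbb N$, which is $\mathbf\Sigma^1_1$-complete [Ke, 27.1], to $\mathcal F_m$. The continuum attached to a tree is a closed chain of tubes. Each tube narrows and spirals onto the mouth of the next one. An image of an $R_\delta$ which contains such a spiral has to continue along the next tube. Only an infinite branch provides a place where it may stop.

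We work in $\mathbb R\times\mathbb C$, with coordinates $(s,z)$. The *fiber* of a set $E$ at $s$ is $E_s=E\cap(\{s\}\times\mathbb C)$. Let $S$ be the unit circle and $D=\{|z|\le2\}$. For $0\le s<1$ put
$$c(s)=\min(1,2s)\exp\frac{2\pi i}{1-s},\qquad r(s)=(1-s)^4,\qquad\Psi(s,z)=(s,\,c(s)+r(s)z).$$
Then $\Psi$ maps $[0,1)\times D$ into itself and fixes $\{0\}\times\mathbb C$ pointwise.

For $j\in\mathbb N$ let $I_j=[1-2^{-j-1},1-2^{-j-2}]$. Let $\Psi_j$ be the map which rescales $[0,1]$ increasingly onto $I_j$ in the first coordinate and then applies $\Psi$. It contracts fibers by a factor at most $16^{-j-1}$. For a finite sequence $u=(u_0,\dots,u_{k-1})$ let $\Psi_u=\Psi_{u_0}\cdots\Psi_{u_{k-1}}$, and let $I_u$ be the interval over which its range lies. For a tree $T$ let $T_j=\{u\mid j^\frown u\in T\}$.

**Definition 6.1.** For the empty tree let $E^k(\emptyset)=[0,1]\times S$ for all $k$. For a nonempty tree $T$ let
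$$E^0(T)=\Psi([0,1)\times D)\cup(\{1\}\times S),$$
$$E^{k+1}(T)=\Psi([0,\tfrac12]\times S)\ \cup\ \bigcup_j\Psi_j(E^k(T_j))\ \cup\ (\{1\}\times S).$$
These compact sets decrease with $k$. Let $E(T)$ be their intersection, and let $L_T$ be the union of the translates of $E(T)$ by integers in the coordinate $s$. Let $K_T$ be the image of $L_T$ in $(\mathbb R/2\mathbb Z)\times\{|z|<3\}$, which we regard as a standard open solid torus in $\mathbb R^3$.

The sets $E(T)$ satisfy the same recursion as the $E^k(T)$. Following the recursion, we see that each fiber of $E(T)$ is a circle or a point. It is a point exactly when $s\in\bigcap_kI_{\beta\upharpoonright k}$ for an infinite branch $\beta$ of $T$. In particular $K_T$ is a continuum.

Suppose two trees agree on the finitely many $u$ with $\sum_i(u_i+1)\le N$. Then corresponding fibers either coincide or lie in a common disc of diameter at most $4\cdot16^{-N}$. So $T\mapsto K_T$ is continuous.

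**Lemma 6.2.** *If $T$ is nonempty and well-founded then $K_T$ is not a continuous image of an $R_\delta$.*

*Proof.* Say that a set is a *tube* over an interval if its fibers there are circles with continuously varying center and radius.

For every well-founded $T$ and $s\in[0,1]$ there is $b\le s$ such that $E(T)$ is a tube over $[b,s]$, and $b$ is either $0$ or the right endpoint of $I_u$ for some $u\in T$. This is proved by induction on the rank of $T$. It is clear if $T$ is empty, if $s\le1/2$, or if $s=1$. If $s\in I_j$, apply the inductive hypothesis to $T_j$. If that yields a tube reaching the left end of $I_j$, then the tube continues to the right end of the last $I_i$ with $i<j$ and $T_i\ne\emptyset$, or to $0$ if there is no such $i$.

Now suppose an $R_\delta$ set $X$ is mapped onto $K_T$. The map lifts to $f:X\to L_T$, and the coordinate $s$ ranges on $f(X)$ over an interval $[s_0,s_1]$ of length at least $2$. Since $T\neq\emptyset$, the integers are right endpoints of translates of $I_\emptyset=[0,1]$. After an integer translation we can therefore find $u\in T$, with $b$ the right endpoint of $I_u$, such that $b\le s_1<b+1$ and $L_T$ is a tube over $[b,s_1]$. Let $b'>s_0$ be the midpoint of $I_u$.

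Over $[b',b]$ the points of $L_T$ have the form $\Psi_u(\sigma,\zeta)$ with $\sigma\in[\frac12,1]$. Here $|\zeta-c(\sigma)|\le1/8$ if $\sigma<1$, and $|\zeta|=1$ if $\sigma=1$. Define $\theta=\zeta/|\zeta|$ on this part. Over $[b',b)$ the map $\theta$ has a continuous argument
$$\vartheta=\frac{2\pi}{1-\sigma}+O(1).$$
Extend $\theta$ over $[b,s_1]$ as the angle about the center of each fiber. Extend it over $s\le b'$ by applying Tietze's theorem to $\vartheta$ on the fiber at $b'$.

Then $\theta f$ is a continuous map of $X$ to the circle, so it has a continuous, hence bounded, argument. For each $b''\in(b',b)$, weak confluence of maps onto an interval gives a subcontinuum of $X$ lying over exactly $[b',b'']$. On it this argument differs from $\vartheta f$ by a constant. As $b''\to b$ the oscillation of $\vartheta f$ on these continua tends to infinity, a contradiction. □

For the converse we need the following notion.

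**Definition 6.3.** A compact $E\subseteq[a,b]\times\mathbb C$ *slides to $b$* if for all open $U\supseteq E$ and $V\supseteq E_b$ there is a homeomorphism $h$ of $\mathbb R\times\mathbb C$ with $h(E)\subseteq V$, which is the identity on $\{s\ge b\}$ and outside a compact subset of $U$.

**Lemma 6.4.** *If $T$ is ill-founded then $K_T\in\mathcal F_3$.*

*Proof.* Sliding is invariant under homeomorphisms which map fibers to fibers and preserve their order. We note four further facts.

(i) A product $[a,b]\times Y$, with $Y$ compact, slides to $b$. Push in the direction of $s$, and cut off the push outside a small neighborhood of $Y$.

(ii) Suppose $E'\subseteq[a,c]\times\mathbb C$ slides to $c$, that $E''\subseteq[c,b]\times\mathbb C$ slides to $b$, and that $E'_c\subseteq E''$. Then $E'\cup E''$ slides to $b$. Indeed, choose $h''$ with $h''(E'')\subseteq V$, and then $h'$ moving $E'$ into $h''^{-1}(V)$. Since $h'$ fixes $E''$, the map $h''h'$ works.

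(iii) If $E\cap\{s\le c\}$ slides to $c$ for every $c\in[a,b)$, then $E$ slides to $b$. Indeed, let $Y$ be a small compact neighborhood of the fiber of $E$ at $b$, and take $c$ close to $b$. Then $(E\cap\{s\le c\})\cup([c,b]\times Y)$ contains $E$, lies in $U$, and has its last fiber in $V$. It slides to $b$ by (i) and (ii).

(iv) A decreasing intersection of sets which slide to $b$ slides to $b$, by compactness.

By induction on $k$, every set $E^k(T)\cap\{a\le s\le b\}$ with $0\le a\le b\le1$ slides to $b$. For $b<1$ use (i) and (ii), noting that the last fiber of each $E^k(T_j)$ is $S$ and that its first fiber contains $S$. For $b=1$ use (iii). By (ii) and (iv), every set $L_T\cap\{a\le s\le b\}$ slides to $b$.

Let $s^*$ be the point determined by an infinite branch of $T$. The fibers of $L_T$ at the points of $s^*+\mathbb Z$ are singletons. Let
$$C_1=L_T\cap\{s^*\le s\le s^*+1\},\qquad C_2=L_T\cap\{s^*+1\le s\le s^*+2\}.$$
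Given an open $U\supseteq C_i$, take for $V\subseteq U$ an open ball about the last fiber of $C_i$. Then $h^{-1}(V)$ is a neighborhood of $C_i$ contained in $U$ and homeomorphic to $\mathbb R^3$. Small neighborhoods of $C_i$ embed in the solid torus. So $K_T$ is the union of two cellular sets with a common point, and lemma 3.4 applies. □

**Theorem 6.5.** *For every $m\ge3$, $\mathcal F_m$ is $\mathbf\Sigma^1_1$-complete.*

*Proof.* By theorem 2.2 and lemmas 6.2 and 6.4, a nonempty tree $T$ is ill-founded if and only if $K_T\in\mathcal F_m$. Since $T\mapsto K_T$ is continuous, $\mathcal F_m$ is $\mathbf\Sigma^1_1$-hard.

For each $N$, the fields bounded by $N$ form a Polish space under uniform convergence on compact sets. On it the map $(F,p)\mapsto\Phi_F(0,p)\in\mathbf K(\mathbb R^m)$ is upper semicontinuous, hence Borel. So $\mathcal F_m$ is a countable union of Borel images of Polish spaces, and is $\mathbf\Sigma^1_1$. □

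By theorem 4.5, the continua in $\mathbb R^m$ which are continuous images of an $R_\delta$ form a $\mathbf\Sigma^1_1$ set for every $m$. The same reduction shows that this set too is $\mathbf\Sigma^1_1$-complete for $m\ge3$.

We do not obtain a geometric characterization of $\mathcal F_m$ for $m=3,4,5$. By theorems 5.6 and 6.5, any such characterization must be non-Borel, and for $m=3$ it must refer to the embedding. We have not decided whether membership in $\mathcal F_4$ or $\mathcal F_5$ depends on the embedding, and our reduction says nothing about the complexity of $\mathcal F_2$.
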